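\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of the Fourier dimension formula for GMC]{A short proof of the Fourier dimension formula for Gaussian multiplicative chaos on the torus}
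\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Lin and Qiu on the Fourier dimension of Gaussian multiplicative chaos on $\T^d$, for every $d\ge1$ and every sub-critical parameter. The field is written as a sum of independent trigonometric polynomials. A Gaussian rotation and a shift of contour bound the effect of adding one of them. This one estimate gives the convergence of the chaos, its non-degeneracy and the lower bound on the dimension, and it leads quickly to the upper bound. The proof needs no localization in space and no prior result on multiplicative chaos.
\end{abstract}

\subjclass[2020]{Primary 60G57, 42A61; Secondary 60G15}
\keywords{Gaussian multiplicative chaos; Fourier dimension; Gaussian rotation; Hausdorff--Young inequality}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kah85}, is the renormalized exponential of a log-correlated Gaussian field; see \cite{RV14} for a survey. Although it is a singular measure, its Fourier coefficients decay polynomially. Garban and Vargas \cite{GV23} conjectured that on the circle this decay is as fast as the correlation dimension of the measure allows.

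Lin, Qiu and Tan \cite{LQT24,LQT25} proved this in dimensions one and two by the vector-valued martingale method of \cite{CHQW24}. Chen, Lin and Qiu \cite{CLQ25} then treated tori of all dimensions, using a field built from smooth pieces with finite range of dependence.

The simplest earlier proof that we know is due to Orsoni and Verreault \cite{OV26}. They split the chaos of a finite-range field into a coarse part and a fine part. The coarse part is handled by derivative estimates and repeated integration by parts. The fine part is cut into cubes, which are sorted into conditionally independent families and estimated by an inequality for independent sums and by local moment bounds for GMC. Both \cite{CLQ25} and \cite{OV26} take the upper bound on the torus from the multifractal analysis of GMC \cite{Ber23}. Finite-range decompositions also underlie the recent work of Wong \cite{Won26} on critical chaos and of Guo \cite{Guo26} on complex chaos.

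In this paper the pieces of the field are compactly supported in frequency, and the torus is never cut into cubes. Two short lemmas replace the independence argument, the derivative estimates and the moment bounds. The same lemmas also replace the appeal to multifractal analysis.

\subsection{Main results}

Let $\T^d=\R^d/\Z^d$, with the quotient metric $d_{\T^d}$. For a finite measure $\mu$ on $\T^d$, put
\[
\dim_F(\mu)=\sup\big\{s\in[0,d):|\widehat\mu(n)|^2=O(|n|^{-s})\text{ as }|n|\to\infty\big\}.
\]
We prove the following statement, which is \cite[Theorem~1.1]{CLQ25} in additive notation.

\begin{theorem}[Chen--Lin--Qiu]\label{thm:main}
Let $d\ge1$. There is a centered Gaussian field on $\T^d$ with covariance $K(x-y)$, where
\begin{equation}\label{eq:kernel}
K(x)=\log_+\frac1{d_{\T^d}(x,0)}+g(x),\qquad g\in C(\T^d),
\end{equation}
whose chaos satisfies, for each $\gamma\in(0,\sqrt{2d})$, almost surely,
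\begin{equation}\label{eq:formula}
\dim_F(\GMC_K^\gamma)=D_{\gamma,d}:=
\begin{cases}
d-\gamma^2,&0<\gamma<\sqrt{2d}/2,\\
(\sqrt{2d}-\gamma)^2,&\sqrt{2d}/2\le\gamma<\sqrt{2d}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark*}
The simplification does not depend on a special choice of field. The proof applies to every stationary kernel \eqref{eq:kernel} with $\widehat K(k)=O(|k|^{-d})$, including the kernel constructed in \cite{CLQ25} and the circle kernel of \cite{GV23}; see Appendix~\ref{app:kernels}. We do not treat the non-stationary kernels and Euclidean domains covered in \cite{OV26}.
\end{remark*}

\subsection{Outline of the proof}

The field is a sum $\sum_{j\ge1}\psi_j$ of independent stationary Gaussian trigonometric polynomials (Proposition~\ref{prop:field}). The frequencies of $\psi_j$ lie in the ball of radius $2^j$, each Fourier coefficient has variance $O(2^{-jd})$, and $v_j=\E[\psi_j(x)^2]$ is about $\log2$.

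For the upper bound it helps to let the parameter of the chaos depend on the scale. Given a deterministic sequence $\bc=(c_m)_{m\ge1}$, put
\[
M_0^{\bc}=1,\qquad M_j^{\bc}(x)=\prod_{m=1}^j\exp\Big(c_m\psi_m(x)-\frac{c_m^2v_m}2\Big).
\]
We write $M_j^\gamma$ when every $c_m$ equals $\gamma$. By definition, $\mu_\gamma=\GMC_K^\gamma$ is the almost sure weak limit of $M_j^\gamma(x)\dd x$. At scale $j$ we use the exponentially weighted norms
\[
\|f\|_{j,q}=\|w_j\widehat f\,\|_{\ell^q(\Z^d)},\qquad w_j(n)=\exp\big(2^{-j}|n|_\infty\big),\qquad 2\le q\le\infty.
\]
Here is the main estimate.

\begin{proposition}\label{prop:increment}
Let $0<\beta<\sqrt{2d}$. There is a constant $C$ such that, for all sequences $\bc$ with values in $[0,\beta]$ and all $j\ge1$,
\[
\E\|M_j^{\bc}-M_{j-1}^{\bc}\|_{j,\infty}\le C\sqrt j\;2^{-jD_{\beta,d}/2}.
\]
\end{proposition}

\subsubsection{The lower bound}
Summing Proposition~\ref{prop:increment} over $j$ gives $\dim_F(\mu_\gamma)\ge D_{\gamma,d}$. To prove the proposition, we rotate $\psi_j$ into an independent copy $\widetilde\psi$. This replaces $M_j^{\bc}-M_{j-1}^{\bc}$ by $M_j^{\bc}\widetilde\psi$, whose Fourier coefficients are \emph{Gaussian} given $M_j^{\bc}$. Their variances are an explicit convolution. The inequalities of Young and Hausdorff--Young then reduce the problem to the $p$-th moment of a single lognormal variable, and a shift of contour absorbs the weight $w_j$.

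The rotation is Maurey's proof of the Maurey--Pisier inequality \cite[Theorem~2.2]{Pis86}; we have not seen it used for this problem. The contour shift is the classical Paley--Wiener argument. The idea of estimating the increments in a weighted $\ell^q$ with $q$ large, and then optimizing over $p\in(1,2]$, comes from \cite{CHQW24,LQT24,LQT25,CLQ25}.

\subsubsection{The upper bound}
For $\beta>\gamma$ we integrate $M_j^\beta/M_j^\gamma$ against $\mu_\gamma$. By Proposition~\ref{prop:increment}, the integral tends to $\mu_\beta(\T^d)>0$. For a suitable $\beta$, too fast a decay of $\widehat{\mu_\gamma}$ would make it tend to zero. Using a second chaos $\mu_\beta$, and discarding the points where the field is atypical for it, are standard ideas in the study of thick points; see \cite{RV14,Ber17,Ber23}. Compare also the role of $\mu_{2\gamma}$ in \cite{GV23,Guo26}.

\subsection{Organization of the paper}
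Section~\ref{sec:prelim} fixes notation and recalls three textbook inequalities. The field is constructed in \S\ref{sec:field}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}. Appendix~\ref{app:kernels}, on other kernels, is not needed for the theorem.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\widehat\mu(n)=\int_{\T^d}e^{-2\pi in\cdot x}\mu(\mathrm dx)$, and likewise for functions. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$, and $\langle n\rangle=1+|n|$. The exponent conjugate to $p$ is $p'$. For a stationary process $X$, the variance of $X(x)$ is denoted by $\Var X$.

Constants implied by $\lesssim$ and $O(\cdot)$ are deterministic. They may depend on $d$, on the law of $(\psi_j)_{j\ge1}$, and on the parameters $\alpha,\beta,\gamma,s$. They never depend on $j$, $q$ or $\bc$.

\subsection{Classical tools}
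The Hausdorff--Young inequality states that
\begin{equation}\label{eq:HY}
\|\widehat f\,\|_{\ell^{p'}(\Z^d)}\le\|f\|_{L^p(\T^d)},\qquad 1<p\le2.
\end{equation}
We use Young's convolution inequality on $\Z^d$ in the form
\begin{equation}\label{eq:Young}
\|a*b\|_{\ell^{q/2}}\le\|a\|_{\ell^t}\|b\|_{\ell^{r/2}},\qquad 2\le r\le q<\infty,\quad \frac1t=1+\frac2q-\frac2r.
\end{equation}
Finally, if the real and imaginary parts of $Z$ are centered Gaussian variables, then
\begin{equation}\label{eq:Gauss}
(\E|Z|^q)^{1/q}\le2\sqrt q\,(\E|Z|^2)^{1/2},\qquad 2\le q<\infty.
\end{equation}

\section{A log-correlated Gaussian field with band-limited decomposition}\label{sec:field}

Given even, finitely supported functions $a_j\colon\Z^d\to[0,\infty)$ and independent standard real Gaussian variables $\xi_{j,k},\eta_{j,k}$, define
\begin{equation}\label{eq:psi}
\psi_j(x)=\sum_{k\in\Z^d}\sqrt{a_j(k)}\,\big(\xi_{j,k}\cos(2\pi k\cdot x)+\eta_{j,k}\sin(2\pi k\cdot x)\big),\qquad j\ge1.
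\end{equation}
The covariance of $\psi_j$ is $K_j(x-y)$, where $\widehat{K_j}=a_j$. Its variance is $v_j=K_j(0)=\sum_ka_j(k)$. We put
\[
S_j=\psi_1+\dots+\psi_j,\qquad \sigma_j^2=\Var S_j=v_1+\dots+v_j.
\]

\begin{proposition}\label{prop:field}
The functions $a_j$ can be chosen with the following properties.
\begin{enumerate}
\item[(P1)] $a_j(k)\lesssim2^{-jd}$ for all $k$, and $a_j(k)=0$ for $|k|>2^j$.
\item[(P2)] $\sigma_j^2=j\log2+O(1)$.
\item[(P3)] Each $K_j$ is pointwise non-negative, and $K=\sum_jK_j$ has the form \eqref{eq:kernel}.
\end{enumerate}
\end{proposition}

By (P1), $\sum_j\E\|\psi_j\|_{H^{-1}}^2<\infty$, so $\sum_j\psi_j$ converges to a Gaussian random distribution with covariance $K(x-y)$. By (P3), $K$ is $\sigma$-positive in the sense of \cite{Kah85}, and the limit of $M_j^\gamma(x)\dd x$ is Kahane's chaos for $K$. Only (P1) and (P2) are used in the estimates of \S\ref{sec:proof}.

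\begin{proof}
Take a smooth radial probability density $\chi$ on $\R^d$ supported in $\{|x|\le1/2\}$, and let $\Phi=(\widehat\chi)^2$. Then $\Phi$ is a non-negative radial Schwartz function with $\Phi(0)=1$. Its Fourier transform $\chi*\chi$ is non-negative and supported in the unit ball. Define $K_j$ by periodizing the usual star-scale kernel (see \cite{RV14}):
\[
K_j(x)=\sum_{\nu\in\Z^d}\int_{2^{j-1}}^{2^j}\Phi\big(u(x+\nu)\big)\frac{\mathrm du}u\ \ge0.
\]

\step{Verification of (P1).} This follows from
\[
a_j(k)=\widehat{K_j}(k)=\int_{2^{j-1}}^{2^j}u^{-d}\,(\chi*\chi)(k/u)\,\frac{\mathrm du}u.
\]

\step{Verification of (P2).} For $x\in Q=[-\frac12,\frac12]^d$, $\nu\ne0$ and $u\ge1$, we have $\Phi(u(x+\nu))\lesssim(u|\nu|)^{-d-1}$. Hence
\[
R(x)=\sum_{\nu\ne0}\int_1^\infty\Phi\big(u(x+\nu)\big)\frac{\mathrm du}u
\]
is continuous on $Q$, and $0\le\sigma_j^2-j\log2\le R(0)$.

\step{Verification of (P3).} Write $\Phi(x)=\phi(|x|)$. For $x\in Q\setminus\{0\}$ we have $d_{\T^d}(x,0)=|x|$ and
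\[
K(x)-\log_+\frac1{d_{\T^d}(x,0)}=R(x)+\int_{|x|}^\infty\frac{\phi(u)-\one_{\{u\le1\}}}{u}\dd u.
\]
The last integrand is integrable on $(0,\infty)$, so the right side is continuous on all of $Q$. The left side is periodic, so it extends to a continuous function $g$ on $\T^d$.
\end{proof}

\section{Fourier decay of the chaos}\label{sec:proof}

We first derive the theorem from Proposition~\ref{prop:increment} and the following upper bound. These are proved in \S\ref{ssec:increment} and \S\ref{ssec:upper}, respectively.

\begin{proposition}\label{prop:upper}
Let $0<\gamma<\sqrt{2d}$ and $D_{\gamma,d}<s<d$. Then, almost surely,
\[
\sup_{n\in\Z^d}\langle n\rangle^{s/2}|\widehat{\mu_\gamma}(n)|=\infty.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<s<D_{\gamma,d}$. Since $\langle n\rangle^{s/2}\lesssim2^{js/2}w_j(n)$, Proposition~\ref{prop:increment} gives
\[
\E\sum_{j\ge1}\sup_n\,\langle n\rangle^{s/2}\big|\widehat{M_j^\gamma}(n)-\widehat{M_{j-1}^\gamma}(n)\big|
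\lesssim\sum_{j\ge1}\sqrt j\;2^{-j(D_{\gamma,d}-s)/2}<\infty.
\]
So the series under the expectation is finite almost surely. On that event, all Fourier coefficients of the positive measures $M_j^\gamma(x)\dd x$ converge. Hence these measures have a weak limit $\mu_\gamma$, and $\sup_n\langle n\rangle^{s/2}|\widehat{\mu_\gamma}(n)|<\infty$. Letting $s\uparrow D_{\gamma,d}$ along a sequence gives $\dim_F(\mu_\gamma)\ge D_{\gamma,d}$ almost surely. Letting $s\downarrow D_{\gamma,d}$ along a sequence in Proposition~\ref{prop:upper} gives the reverse inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:increment}}\label{ssec:increment}\leavevmode

\step{Step 1. Gaussian rotation.}

\begin{lemma}\label{lem:rotation}
Let $2\le r\le q<\infty$, $0\le c\le\sqrt{2d}$ and $W=\exp(c\psi_j-c^2v_j/2)$. For every deterministic $F\in C(\T^d)$,
\[
\E\|F(W-1)\|_{j,q}\lesssim\sqrt q\;2^{jd(1/q-1/r)}\,\E\|FW\|_{j,r},
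\]
with a constant that does not depend on $F,c,j,q,r$.
\end{lemma}

\begin{proof}
Let $\widetilde\psi$ be an independent copy of $\psi_j$. For $0\le\theta\le\pi/2$, put
\[
Y_\theta=\psi_j\sin\theta+\widetilde\psi\cos\theta,\qquad
\dot Y_\theta=\psi_j\cos\theta-\widetilde\psi\sin\theta,\qquad
W_\theta=\exp(cY_\theta-c^2v_j/2).
\]
For each $\theta$, the pair $(Y_\theta,\dot Y_\theta)$ has the same law as $(\psi_j,\widetilde\psi)$. Moreover,
\[
W-1=\E[\,W_{\pi/2}-W_0\mid\psi_j\,],\qquad W_{\pi/2}-W_0=c\int_0^{\pi/2}W_\theta\dot Y_\theta\dd\theta.
\]
Set $G=FW$. By Minkowski's integral inequality,
\begin{equation}\label{eq:rotation}
\E\|F(W-1)\|_{j,q}\le c\int_0^{\pi/2}\E\|FW_\theta\dot Y_\theta\|_{j,q}\dd\theta=\frac{\pi c}2\,\E\|G\widetilde\psi\|_{j,q}.
\end{equation}

Now fix $\psi_j$, and let $\widetilde\E$ be the expectation over $\widetilde\psi$. The variable $Z_n=w_j(n)\,(G\widetilde\psi)^\wedge(n)$ is linear in $\widetilde\psi$, so its real and imaginary parts are centered Gaussian. As $\widetilde\psi$ has covariance $\sum_ka_j(k)e^{2\pi ik\cdot(x-y)}$,
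\[
\widetilde\E|Z_n|^2=w_j(n)^2\sum_ka_j(k)|\widehat G(n-k)|^2\le e^2\,\big(a_j*|w_j\widehat G|^2\big)(n).
\]
Here we used that $w_j(n)\le e\,w_j(n-k)$ for $|k|\le2^j$. Jensen's inequality, \eqref{eq:Gauss} and \eqref{eq:Young} now give
\[
\widetilde\E\|G\widetilde\psi\|_{j,q}
\le\Big(\sum_n\widetilde\E|Z_n|^q\Big)^{1/q}
\lesssim\sqrt q\,\big\|a_j*|w_j\widehat G|^2\big\|_{\ell^{q/2}}^{1/2}
\le\sqrt q\,\|a_j\|_{\ell^t}^{1/2}\,\|G\|_{j,r}.
\]
By (P1), $\|a_j\|_{\ell^t}^{1/2}\lesssim2^{jd(1/t-1)/2}=2^{jd(1/q-1/r)}$. Take the expectation over $\psi_j$ and insert the result in \eqref{eq:rotation}.
\end{proof}

\step{Step 2. Shift of contour.}

\begin{lemma}\label{lem:shift}
Let $1<p\le2$ and $X=\sum_{m\le j}c_m\psi_m$, where $0\le c_m\le\sqrt{2d}$. Then
\[
\E\|e^X\|_{j,p'}\lesssim\exp\Big(\frac p2\Var X\Big).
\]
\end{lemma}

\begin{proof}
Since $X$ is a trigonometric polynomial, $e^X$ extends to a $\Z^d$-periodic entire function on $\C^d$. By Cauchy's theorem, for $y\in\R^d$ the function $x\mapsto e^{X(x+iy)}$ has Fourier coefficients $e^{-2\pi n\cdot y}\,\widehat{e^X}(n)$. Let $y$ range over the $2d$ vectors of length $2^{-j}/(2\pi)$ along the coordinate axes. Then $w_j(n)=\max_ye^{-2\pi n\cdot y}$, so \eqref{eq:HY} gives
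\begin{equation}\label{eq:shift}
\|e^X\|_{j,p'}\le\sum_y\big\|e^{\Re X(\cdot+iy)}\big\|_{L^p(\T^d)}.
\end{equation}

Replacing $x$ by $x+iy$ in \eqref{eq:psi} and taking real parts multiplies the $k$-th term by $\cosh(2\pi k\cdot y)$. On the support of $a_m$ we have $|2\pi k\cdot y|\le2^{m-j}\le1$. Also $\cosh^2u\le1+2u^2$ for $|u|\le1$, and $v_m\lesssim1$. Thus $\Re X(x+iy)$ is a centered Gaussian variable with variance
\[
V_y=\sum_{m\le j}c_m^2\sum_ka_m(k)\cosh^2(2\pi k\cdot y)\le\sum_{m\le j}c_m^2v_m\,(1+2\cdot4^{m-j})=\Var X+O(1).
\]
By Jensen's inequality, the term indexed by $y$ in \eqref{eq:shift} has expectation at most
\[
\Big(\int_{\T^d}\E\,e^{p\Re X(x+iy)}\dd x\Big)^{1/p}=e^{pV_y/2}\lesssim\exp\Big(\frac p2\Var X\Big).\qedhere
\]
\end{proof}

\step{Step 3. Choice of exponents.}
Let $p=\min\{2,\sqrt{2d}/\beta\}\in(1,2]$. In both cases, substitution gives
\[
\frac{2d}{p'}-(p-1)\beta^2=(p-1)\Big(\frac{2d}p-\beta^2\Big)=D_{\beta,d}.
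\]
We have $M_j^{\bc}=\exp(X-\frac12\Var X)$, where $X=\sum_{m\le j}c_m\psi_m$ and $\Var X\le\beta^2\sigma_j^2$. So Lemma~\ref{lem:shift} and (P2) yield
\[
\E\|M_j^{\bc}\|_{j,p'}\lesssim\exp\Big(\frac{p-1}2\Var X\Big)\lesssim2^{j(p-1)\beta^2/2}.
\]
Apply Lemma~\ref{lem:rotation} conditionally on $\psi_1,\dots,\psi_{j-1}$, with $F=M_{j-1}^{\bc}$, $c=c_j$, $r=p'$ and $q=jp'$. Since $\|\cdot\|_{j,\infty}\le\|\cdot\|_{j,q}$ and $2^{jd/q}\le2^d$, we obtain
\[
\E\|M_j^{\bc}-M_{j-1}^{\bc}\|_{j,\infty}\lesssim\sqrt j\;2^{-jd/p'}\,\E\|M_j^{\bc}\|_{j,p'}\lesssim\sqrt j\;2^{-jD_{\beta,d}/2}.
\]
This is the estimate of Proposition~\ref{prop:increment}.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{ssec:upper}\leavevmode

\step{Step 1. Test functions whose integrals stay positive.}

\begin{lemma}\label{lem:test}
Let $0<\gamma\le\beta<\sqrt{2d}$ and $f_j=M_j^\beta/M_j^\gamma$. Then $\int f_j\dd\mu_\gamma\to\mu_\beta(\T^d)$ in $L^1(\PP)$, and $\mu_\beta(\T^d)>0$ almost surely.
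\end{lemma}

\begin{proof}
Fix $j$, and take $c_m=\beta$ for $m\le j$ and $c_m=\gamma$ for $m>j$. Then $M_m^{\bc}=f_jM_m^\gamma$ for $m\ge j$. The integral of this function equals $\int M_j^\beta\dd x$ when $m=j$, and tends to $\int f_j\dd\mu_\gamma$ almost surely as $m\to\infty$. Proposition~\ref{prop:increment}, used at the frequency $n=0$, therefore gives
\[
\E\Big|\int f_j\dd\mu_\gamma-\int M_j^\beta\dd x\Big|\lesssim\sum_{m>j}\sqrt m\;2^{-mD_{\beta,d}/2}\longrightarrow0\qquad(j\to\infty).
\]
The case $\gamma=\beta$ says that $\int M_j^\beta\dd x\to\mu_\beta(\T^d)$ in $L^1(\PP)$. The first claim follows, and so does $\E[\mu_\beta(\T^d)]=1$.

Each $M_j^\beta$ is continuous and strictly positive on $\T^d$. Hence the event $\{\liminf_m\int M_m^\beta\dd x>0\}$ does not change when $M_m^\beta$ is replaced by $M_m^\beta/M_j^\beta$. It is thus a tail event of positive probability, and Kolmogorov's zero--one law gives the second claim.
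\end{proof}

We now choose $\beta$. Put $\beta_*=\min\{2\gamma,\sqrt{2d}\}$ and
\[
\kappa=\kappa(\alpha,\beta)=(2\gamma-\beta)\alpha+\frac{\beta^2}2-\gamma^2.
\]
Substitution gives $\kappa(\beta_*,\beta_*)=d-D_{\gamma,d}>d-s$. By continuity we can fix $\gamma<\alpha<\beta<\beta_*$ with $\kappa>d-s$. We split $\int f_j\dd\mu_\gamma$ according to the random open set
\[
U_j=\{x\in\T^d:S_j(x)<\alpha\sigma_j^2\}.
\]

\step{Step 2. The set $U_j$ is negligible.}
The function $\one_{U_j}f_j$ is non-negative, lower semicontinuous and determined by $\psi_1,\dots,\psi_j$. By weak convergence, Fatou's lemma and independence,
\[
\E\int_{U_j}f_j\dd\mu_\gamma\le\liminf_{m\to\infty}\E\int_{U_j}f_jM_m^\gamma\dd x=\E\int_{U_j}M_j^\beta\dd x.
\]
Weighting $\PP$ by $M_j^\beta(x)$ shifts the mean of the Gaussian variable $S_j(x)$ to $\beta\sigma_j^2$. Since $\alpha<\beta$ and $\sigma_j\to\infty$,
\begin{equation}\label{eq:small}
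\E\int_{U_j}f_j\dd\mu_\gamma\le\PP\big(S_j(0)<(\alpha-\beta)\sigma_j^2\big)\longrightarrow0.
\end{equation}

\step{Step 3. Fast decay would make the rest negligible too.}
Since $\beta<2\gamma$, outside $U_j$ we have
\begin{align*}
f_j&=\exp\Big(\frac\beta2S_j-\frac{2\gamma-\beta}2S_j-\frac{\beta^2-\gamma^2}2\sigma_j^2\Big)\\
&\le\exp\Big(\frac\beta2S_j-\frac{\beta^2}4\sigma_j^2-\frac\kappa2\sigma_j^2\Big)=:h_j.
\end{align*}
Lemma~\ref{lem:shift} with $p=2$ and $X=\beta S_j/2$, together with (P2), gives $\E\|h_j\|_{j,2}\lesssim2^{-j\kappa/2}$.

Let $L=\sup_n\langle n\rangle^{s/2}|\widehat{\mu_\gamma}(n)|$. On the event $\{L<\infty\}$, expand the smooth function $h_j$ in its Fourier series and use the Cauchy--Schwarz inequality. As $s<d$,
\begin{align*}
\int_{\T^d\setminus U_j}f_j\dd\mu_\gamma\le\int h_j\dd\mu_\gamma
&\le L\,\|h_j\|_{j,2}\Big(\sum_n\langle n\rangle^{-s}w_j(n)^{-2}\Big)^{1/2}\\
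&\lesssim L\;2^{j(d-s)/2}\,\|h_j\|_{j,2}.
\end{align*}
Because $\kappa>d-s$, the factor multiplying $L$ tends to zero in $L^1(\PP)$. Together with \eqref{eq:small}, this shows that $\one_{\{L<\infty\}}\int f_j\dd\mu_\gamma\to0$ in probability. By Lemma~\ref{lem:test}, $\int f_j\dd\mu_\gamma$ has an almost surely positive limit in probability. Hence $\PP(L<\infty)=0$, as claimed.\qed

\appendix

\section{Other stationary kernels}\label{app:kernels}

\begin{proposition}
Formula \eqref{eq:formula} holds almost surely, for each $\gamma\in(0,\sqrt{2d})$, for every stationary centered Gaussian field whose kernel has the form \eqref{eq:kernel} and satisfies $\widehat K(k)\lesssim\langle k\rangle^{-d}$.
\end{proposition}

\begin{proof}
Split the Fourier series of the field into the blocks $|k|\le2$ and $2^{j-1}<|k|\le2^j$, $j\ge2$. The blocks $\psi_j$ are independent and have the law \eqref{eq:psi}, with $a_j$ the restriction of $\widehat K$ to the $j$-th block. So (P1) holds.

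For (P2), let $N=2^j$, and fix an even $\rho\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. The bound on $\widehat K$ gives
\[
\sigma_j^2+O(1)=\sum_k\rho(k/N)\widehat K(k)=\int_{\R^d}K(x)\,N^d\widehat\rho(Nx)\dd x.
\]
Since $\widehat\rho$ is a Schwartz function of integral one, the cube $Q=[-\frac12,\frac12]^d$ contributes
\[
\int_{NQ}\big(\log N-\log|y|+O(1)\big)\widehat\rho(y)\dd y=\log N+O(1).
\]
Its complement contributes $O(1)$, because $K$ is periodic and integrable on $Q$. This proves (P2), so \S\ref{sec:proof} gives \eqref{eq:formula} for the limit $\mu_\gamma$ of $M_j^\gamma(x)\dd x$.

It remains to recall the standard reason why $\mu_\gamma$ is the usual chaos of the field. For $\gamma<\sqrt{2d}$, the normalized exponentials of the mollified field converge to a random measure $\mu^*$, in $L^1(\PP)$ when tested against a continuous function \cite{Ber17,Sha16}. (The statement is local, so it applies on $\T^d$.) Conditioning on $\psi_1,\dots,\psi_j$ and then removing the mollifier gives $\E[\mu^*\mid\psi_1,\dots,\psi_j]=M_j^\gamma(x)\dd x$. Hence $\mu_\gamma=\mu^*$ by martingale convergence. The same reasoning applies to any decomposition of the field into independent continuous Gaussian processes.
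\end{proof}

The circle kernel $-\log|1-e^{2\pi ix}|$ satisfies the hypothesis, since $\widehat K(k)=1/(2|k|)$ for $k\ne0$. The field of \cite[\S3.1]{CLQ25} is obtained by mollifying the dyadic pieces of a star-scale field with a positive definite seed $\Psi\in C_c^\infty(\R^d)$. Mollification can only decrease the Fourier coefficients of a covariance. So that kernel satisfies the hypothesis as well:
\[
\widehat K(k)\le\int_1^\infty u^{-d}\,\widehat\Psi(k/u)\frac{\mathrm du}u\lesssim\int_1^\infty\frac{\mathrm du}{(u+|k|)^{d+1}}\lesssim\langle k\rangle^{-d}.
\]

\end{document}
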